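\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathsf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Mf}{\mathcal{M}_{\mathrm f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Unique continuation for states of superprocesses with stable motion
and $(1+\beta)$-branching mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

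\begin{abstract}
Let $X$ be a critical superprocess in $\R^d$ with $\alpha$-stable motion,
$0<\alpha<2$, and branching of index $1+\beta\in(1,2]$. Fix $t>0$. We ask
whether the whole state $X_t$ can be recovered from its restriction to a small
ball. If $d\ge\alpha/\beta$, it almost surely can. If $d<\alpha/\beta$, it can
whenever the density vanishes on a part of the ball of positive measure. It
cannot if the density is bounded away from zero on the ball and $d<2\alpha$.
For $\beta\ge1/2$ this settles the question in all dimensions. In particular,
a solution of the fractional heat equation with square-root noise is determined
at a fixed time by its values on a compact interval exactly when it has a zero
in that interval.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Background and purpose}

Fix $0<\alpha<2$, $0<\beta\le1$ and $b>0$. The critical
$(\alpha,d,\beta)$-superprocess $X=\{X_t:t\ge0\}$ takes values in the set $\Mf$
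of finite measures on $\R^d$ and has the log-Laplace equation
\begin{equation}\label{pde}
 \partial_s u=\Delta_\alpha u-bu^{1+\beta},\qquad
 \Delta_\alpha:=-(-\Delta)^{\alpha/2}.
\end{equation}
Its states at fixed times are rough. They are singular if $d\ge\alpha/\beta$
and have a density otherwise (Fleischmann \cite{F88}). For $\beta<1$,
Fleischmann, Mytnik and Wachtel \cite{FMW10} proved that the density is
continuous, with optimal local H\"older index $\frac{\alpha}{1+\beta}-1$, if
$d=1$ and $\alpha>1+\beta$, and is locally unbounded in the remaining cases.
The pointwise index and the multifractal spectrum conjectured there were
obtained in \cite{FMW11,MW15}. For $\beta=1$ and $d=1<\alpha$ the density is
continuous and solves
\begin{equation}\label{she}
 \partial_tX_t(x)=\Delta_\alpha X_t(x)+\sqrt{2bX_t(x)}\,\dot W(t,x)
\end{equation}
with a space-time white noise $\dot W$ (Konno and Shiga \cite{KS88}).

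A second line of work concerns the effect of the jumps of the motion. Its basic
result is \emph{instantaneous propagation}: almost surely, if $X_t$ vanishes on
a nonempty open set, then $X_t=0$ (Perkins \cite{P90}, Evans and Perkins
\cite{EP91}, Li and Zhou \cite{LZ08}; see Hong and Mytnik \cite{HM26} for
exceptional times). The density may still have many zeros. Hughes \cite{H20},
starting from \cite{CVW16,CV19}, showed that it is positive only on a set of
finite Lebesgue measure if $\frac{\alpha}{d+\alpha}<\beta<\frac\alpha d$, while
\begin{equation}\label{hughes}
 \PP\bigl(X_t(x)=0,\ X_t\ne0\bigr)=0\quad\text{for every }x,
 \qquad\text{if }\beta\le\tfrac{\alpha}{d+\alpha}.
\end{equation}

Instantaneous propagation compares $X_t$ with one particular state, the zero
measure. The \emph{purpose} of this paper is to decide whether full unique
continuation holds: do two states that agree on an open set agree everywhere?
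For a linear equation the two questions coincide. Here they do not, because the
difference of two states is not a state. Moreover, independent branching noise
acts at every site up to time $t$, which suggests a negative answer. We show
that the answer is often positive, and that it depends on the zeros of the
density.

\subsection{Statement of results}

Write $p_s$ and $S_s$ for the transition kernel and the semigroup of
$\Delta_\alpha$, and $|A|$ for the Lebesgue measure of $A$.

\begin{convention}
Put $X_t(x):=\liminf_{\varepsilon\downarrow0}S_\varepsilon X_t(x)$. This is a
version of the density of the absolutely continuous part of $X_t$. Its
\emph{zero set} is $Z:=\{x:X_t(x)=0\}$. For open $U$, we say that $X_t$ is
\emph{determined by $X_t|_U$ on an event $E$} if there is a Borel map $\Phi$
such that $X_t=\Phi(X_t|_U)$ almost surely on $E$.
\end{convention}

\begin{theorem}[Dichotomy for unique continuation]\label{T}
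Fix $t>0$ and $X_0=\mu\in\Mf\setminus\{0\}$.
\begin{enumerate}
\item[\textup{(a)}] \textup{(Unique continuation).} For every nonempty open
$U\subseteq\R^d$, the state $X_t$ is determined by $X_t|_U$ on the event
$\{|Z\cap U|>0\}$. This event has probability one if $d\ge\alpha/\beta$. It also
has probability one if $\beta>\frac{\alpha}{d+\alpha}$ and $U$ is unbounded.

\item[\textup{(b)}] \textup{(Failure of continuation).} Let $d<\alpha/\beta$
and $d<2\alpha$. Let $U$ be an open ball and $W$ an open set not contained in
$\overline U$. Then, almost surely on $\{\essinf_UX_t>0\}$,
\[
 \PP\bigl(X_t(W)>L\bigm| X_t|_U\bigr)>0\qquad\text{for all }L>0.
\]

\item[\textup{(c)}] \textup{(No third case).} Let
$\frac{\alpha}{d+\alpha}<\beta<\frac\alpha d$ and let $U$ be an open ball.
Almost surely, exactly one of the events $\{|Z\cap U|>0\}$ and
$\{\essinf_UX_t>0\}$ occurs. Both have positive probability given $X_t\neq0$.
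\end{enumerate}
\end{theorem}

The ball can be shrunk to a point. Let $\mathcal G_x$ be the intersection over
$r>0$ of the completed $\sigma$-fields generated by $X_t|_{B(x,r)}$.

\begin{corollary}[Dichotomy at a given point]\label{C.germ}
Fix $x\in\R^d$.
\begin{enumerate}
\item[\textup{(a)}] The random measure $\mathsf 1_{\{X_t(x)=0\}}X_t$ is
$\mathcal G_x$-measurable. If $d\ge\alpha/\beta$, so is $X_t$.
\item[\textup{(b)}] Let $d<\alpha/\beta$ and $d<2\alpha$, and let $W$ be open
and nonempty. Almost surely on $\{X_t(x)>0\}$, the conditional law of $X_t(W)$
given $\mathcal G_x$ has unbounded support.
\end{enumerate}
\end{corollary}

If $\beta\ge1/2$, then $d<\alpha/\beta$ implies $d<2\alpha$, so the corollary
covers all dimensions. For continuous densities, Theorem \ref{T} reads as
follows.

\begin{corollary}[Continuous densities]
Let $d=1<\alpha$. Suppose that $\beta=1$, as in \eqref{she}, or that
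$\frac{\alpha}{1+\alpha}<\beta<\alpha-1$. Let $U$ be a bounded open interval.
Then $X_t$ is determined by $X_t|_U$ on the event that its continuous density
has a zero in $\overline U$, and on no event of positive probability disjoint
from that one.
\end{corollary}

\subsection{Some discussion}

Let $j(z)=c_{d,\alpha}|z|^{-d-\alpha}$ be the jump kernel of $\Delta_\alpha$.
The potential
\[
 \Lambda_t(x):=\int j(x-y)\,X_t(dy)\in[0,\infty]
\]
is the rate at which mass arrives at $x$ at time $t$. Near a typical zero, the
state consists of small families founded by very recent arrivals, and their
statistics reveal this rate. We shall see that $\Lambda_t(x)$ is always
observable near $x$, and that it is finite precisely at the zeros. Part (a)
then follows from the antilocality of $\Delta_\alpha$, which goes back to
M.~Riesz. We use it in the following form, due to Ghosh, Salo and Uhlmann
\cite[Theorem 1.2]{GSU20}:
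\begin{equation}\label{riesz}
 u\in H^{-r}(\R^d)\text{ for some }r,\quad u=\Delta_\alpha u=0
 \text{ in a nonempty open set}\quad\Longrightarrow\quad u=0.
\end{equation}
For $\alpha=2$ part (a) is false, since a nonzero state can vanish on $U$.

In part (b) we must show that, where the density is positive, the arrivals are
hidden by the branching noise. For $\beta<1$ there is no Girsanov theorem for
this purpose, because the drift can be read off from a path without Gaussian
part. The arrivals are hidden only in the state at the fixed time. As in
\cite{FMW10}, we work with the jumps of $X$ shortly before $t$. Here they
provide smoothing in total variation.

In the language of Ghosh and Peres \cite{GP17}, part (a) is a rigidity
statement. Random measures whose outside determines their inside are known among
stealthy processes and quasicrystals \cite{GL18,LR25}, where the reason is
spectral, and among intersection processes of Poisson hyperplanes \cite{KL20}.
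We know of no earlier result of this kind for superprocesses. By Lemma
\ref{L.equiv} below, the map $\Phi$ in part (a) can be chosen independently of
$\mu$ and $t$. The same lemma shows that $\mu$ itself cannot be recovered.

Two cases are not treated. For $\beta\le\frac{\alpha}{d+\alpha}$ we do not prove
the alternative in part (c), although Corollary \ref{C.germ} applies. More
importantly, we have no result at points of positive density when
$2\alpha\le d<\alpha/\beta$. A change of the arrival rate alters the noise
intensity at time $t-s$ by a relative amount of order $s$, in each of about
$s^{-d/\alpha}$ boxes. The sum of $s^{2-d/\alpha}$ over dyadic $s$ converges only
for $d<2\alpha$. This heuristic suggests the following.

\begin{conjecture}[High dimensions]
If $d>2\alpha$, then $X_t$ is almost surely determined by its restriction to any
nonempty open set, for every $\beta$.
\end{conjecture}

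\subsection{The log-Laplace equation}

We recall some standard facts; see \cite{D93,Dy94}. For bounded measurable
$f\ge0$,
\begin{equation}\label{mild}
 \EE_\nu e^{-\la X_s,f\ra}=e^{-\la\nu,V_sf\ra},\qquad
 V_sf=S_sf-b\int_0^sS_{s-u}(V_uf)^{1+\beta}\,du.
\end{equation}
The first formula extends to $[0,\infty]$-valued $f$ by monotone limits. We have
\[
 V_sf\le v_s:=(\beta bs)^{-1/\beta},\qquad \PP_\nu(X_s=0)=e^{-\nu(\R^d)v_s}.
\]
If $(\xi,\Pi_y)$ is the $\alpha$-stable motion and $T\le s$ is a stopping time,
the Feynman--Kac formula gives
\begin{equation}\label{FK}
 V_sf(y)=\Pi_y\Bigl[\exp\Bigl\{-b\int_0^T(V_{s-u}f)^\beta(\xi_u)\,du\Bigr\}
 V_{s-T}f(\xi_T)\Bigr].
\end{equation}
Let $(\F_s)$ be the natural filtration of $X$. Almost surely $X$ is weakly
continuous at the fixed time $t$, so $\F_{t-}=\F_t$ up to null sets. Throughout,
\[
 \lambda:=\frac1\beta-\frac d\alpha .
\]
Thus $d<\alpha/\beta$ means $\lambda>0$, and $\beta>\frac\alpha{d+\alpha}$ means
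$\lambda<1$.

\subsection{Organization of the paper}

Section \ref{S.tools} contains kernel estimates, the equivalence of fixed time
laws and lower tail bounds. Part (a) of Theorem \ref{T} is proved in Section
\ref{S.a} and part (c) in Section \ref{S.c}. Part (b), which takes the most
work, is proved in Section \ref{S.b}.

\section{Auxiliary tools}\label{S.tools}

\subsection{On the stable kernel}

The letters $c,C$ stand for positive constants whose values may vary. We have
$p_s(z)\asymp s(s^{1/\alpha}+|z|)^{-d-\alpha}$ by \cite{BG60}. Also
$\nabla p_s(z)$ equals $-2\pi z$ times the kernel of dimension $d+2$ evaluated
at radius $|z|$; see \cite{BJ07}. Together with scaling, this gives
\begin{equation}\label{kernel}
 |\nabla^kp_s(z)|\le C_k(s^{1/\alpha}+|z|)^{-k}p_s(z),\qquad
 |\partial_sp_s(z)|\le Cs^{-1}p_s(z).
\end{equation}
Hence, for every $\nu\in\Mf$,
\begin{equation}\label{harnack}
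 S_{s'}\nu(y')\le\exp\bigl\{C|\log(s'/s)|+Cs^{-1/\alpha}|y-y'|\bigr\}\,S_s\nu(y).
\end{equation}

\subsection{Equivalence of fixed time laws}

Absolute continuity results of the following kind are due to Evans and Perkins
\cite{EP91} for $\beta=1$; see Li and Zhou \cite{LZ08} for general branching. We
include a short proof.

\begin{lemma}[Common null sets]\label{L.equiv}
The laws $\PP_\nu(X_s\in\cdot)$, for $\nu\ne0$ and $s>0$, are mutually
absolutely continuous.
\end{lemma}

\begin{proof}
Under $\PP_\nu$, the state $X_s$ is the sum of a Poisson number of clusters with
intensity $\int\nu(dx)\mathcal L_s(x,\cdot)$. Here $\mathcal L_s(x,\cdot)$ is a
measure on $\Mf$ of mass $v_s$, with Laplace functional $D_s(x)=v_s-V_sf(x)$. By
\eqref{pde} and the binomial series,
\[
 \partial_sD_s=\Delta_\alpha D_s-\frac{1+\beta}{\beta s}D_s
 +\sum_{k\ge2}c_k(s)D_s^k,\qquad c_k(s)\ge0 .
\]
Apply Duhamel's formula from time $\varepsilon$ and let
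$\varepsilon\downarrow0$. Since $\varepsilon^{1+1/\beta}v_\varepsilon\to0$, the
initial term disappears, and
\[
 \mathcal L_s(x,\cdot)=\int_0^sdu\int dy\,p_{s-u}(x-y)\,(u/s)^{1+1/\beta}
 \sum_{k\ge2}c_k(u)\,\mathcal L_u(y,\cdot)^{*k}.
\]
As $p>0$, the null sets of $\mathcal L_s(x,\cdot)$ do not depend on $x$. Poisson
processes with equivalent finite intensities have equivalent laws, which proves
the claim for fixed $s$. A law at a later time is a mixture of these laws and
of the point mass at the zero measure. Each of them charges the zero measure,
so the general case follows.
\end{proof}

\begin{remark}[From almost every point to a given point]\label{R.point}
Consider a translation covariant Borel property of a measure and a point which,
for each measure, holds at almost every point. By Fubini's theorem and Lemma
\ref{L.equiv}, it holds almost surely for $X_t$ at each given $x$. Thus, almost
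surely, $X_t(x)$ is a limit, and $x\in Z$ implies that $x$ is a Lebesgue density
point of $Z$.
\end{remark}

\subsection{Lower tail estimates}\label{SS.lower}

In this subsection $\lambda>0$. We need the estimates also for a process with
additional killing. It is convenient to index it by the time $\sigma\in[0,s]$
that remains until the observation, so that $\sigma$ runs downwards. Let
$Y=\{Y^\sigma\}$ be a superprocess with $\alpha$-stable motion, started from
$Y^s$, whose branching mechanism at remaining time $\sigma$ is
\begin{equation}\label{mech}
 bv^{1+\beta}+\phi_\sigma(v),\qquad 0\le\phi_\sigma(v)\le k(\sigma)v .
\end{equation}
We assume that $k(\sigma)\le C\sigma^{-1+\kappa_0}$ for some $\kappa_0>0$. For
$k=0$ we may take $Y^\sigma=X_{t-\sigma}$. Define $Y^\sigma(y)$ in the same way
as $X_t(y)$.

\begin{lemma}[One step]\label{L.step}
Let $0\le\sigma'<\sigma\le1$ and $\delta\in(0,1]$ with
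$\int_0^\sigma k\le\delta$. Put $a=\delta^{1/\beta}\sigma^{-\lambda}$. There is a
constant $C_1$ such that, for $\varepsilon>0$,
\begin{equation}\label{step1}
 \EE\bigl[e^{-aS_\varepsilon Y^{\sigma'}(y)}\bigm|Y^\sigma\bigr]
 \le\exp\bigl\{-a(1-C_1\delta)S_{\sigma-\sigma'+\varepsilon}Y^\sigma(y)\bigr\}.
\end{equation}
If $B$ is a ball of radius at most $R$ and $m(\sigma):=\inf_BS_\sigma Y^\sigma$,
then
\begin{equation}\label{step2}
 \PP\bigl(m(\sigma/2)<(1-C_1\delta)m(\sigma)\bigm|Y^\sigma\bigr)
 \le C_R(\delta\sigma^{1/\alpha})^{-d}
 \exp\bigl\{-\delta^{1+1/\beta}\sigma^{-\lambda}m(\sigma)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The log-Laplace function $w_u$ with initial value $ap_\varepsilon(y-\cdot)$
satisfies $w_u\le ap_{u+\varepsilon}(y-\cdot)\le Cau^{-d/\alpha}$. In its
Feynman--Kac representation the killing rate is at most $bw^\beta+k$. The time
integral of this rate is at most $Ca^\beta\sigma^{\beta\lambda}+\delta\le
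C\delta$. This gives \eqref{step1}. By Markov's inequality, for $y\in B$,
\[
 \PP\bigl(S_{\sigma/2}Y^{\sigma/2}(y)<(1-C\delta-\delta)m(\sigma)\bigm|
 Y^\sigma\bigr)\le e^{-a\delta m(\sigma)}.
\]
Sum over a net in $B$ of mesh $\delta\sigma^{1/\alpha}$, use \eqref{harnack}, and
enlarge $C_1$.
\end{proof}

By Fatou's lemma, \eqref{step1} also holds for $\varepsilon=0$ at each $y$ where
$Y^{\sigma'}(y)$ is almost surely a limit, hence at almost every $y$.

\begin{lemma}[Persistence of a lower bound]\label{L.persist}
Given $c_0,R>0$, there are $\theta\in(0,1]$ and a function $\epsilon(s)$,
tending to zero as $s\downarrow0$, with the following property. If $B$ is a ball
of radius at most $R$ and $S_sY^s\ge c_0$ on $B$, then on an event $A$ of
probability at least $1-\epsilon(s)$ we have $m(2^{-n}s)\ge c_0/2$ for all
$n\ge0$, and
\begin{equation}\label{deficit}
 \int_0^s\sigma^{-K}\,\bigl|\{y\in B:Y^\sigma(y)<\theta\}\bigr|\,d\sigma<\infty
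 \qquad\text{for all }K.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma_n=2^{-n}s$ and $\delta_n=\sigma_n^\iota$, where $0<\iota<\kappa_0$
and $\iota(1+1/\beta)\le\lambda/2$. For small $s$, Lemma \ref{L.step} applies at
each step and $\prod_n(1-C_1\delta_n)\ge1/2$. By \eqref{step2}, the probability
that $m(\sigma_n)<c_0/2$ for some $n$ is at most
\[
 \sum_nC\sigma_n^{-C}\exp\{-c_0\sigma_n^{-\lambda/2}/2\},
\]
which tends to zero with $s$. Now let $\sigma\in[\sigma_{n+2},\sigma_{n+1}]$. If
$m(\sigma_n)\ge c_0/2$, then \eqref{harnack} gives
$S_{\sigma_n-\sigma}Y^{\sigma_n}\ge4\theta$ on $B$, for some
$\theta=\theta(c_0)\in(0,1]$. By \eqref{step1} with $\varepsilon=0$,
\[
 \PP\bigl(Y^\sigma(y)<\theta,\ m(\sigma_n)\ge c_0/2\bigr)
 \le\exp\{-\theta\sigma_n^{-\lambda/2}\}\qquad\text{for almost every }y\in B.
\]
Integrating over $y$ and $\sigma$ proves \eqref{deficit}.
\end{proof}

Since $S_\sigma X_{t-\sigma}(y)\,dy\to X_t$ weakly as $\sigma\downarrow0$, for
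every open ball $B$ and every sequence $\sigma_n\downarrow0$ we have
\begin{equation}\label{limitinf}
 \essinf_BX_t\ge\liminf_{n\uparrow\infty}\,\inf_BS_{\sigma_n}X_{t-\sigma_n}
 \qquad\text{a.s.}
\end{equation}

\section{Unique continuation: Proof of Theorem \ref{T}(a)}\label{S.a}

The key observation is that equation \eqref{pde} turns a suitably large function
with tiny support into the jump kernel $j$, in a very short time.

\begin{lemma}[Emergence of the jump kernel]\label{L.kernel}
For $r>0$ put $\tau=\tau(r)=r^{(d+\alpha)\beta}$. There are constants $h_r>0$
such that $f_r:=h_r\mathsf 1_{B(0,r)}$ satisfies
\[
 V_\tau f_r\le Cj\qquad\text{and}\qquad
 \lim_{r\downarrow0}V_\tau f_r(y)=j(y),\quad y\ne0.
\]
\end{lemma}

\begin{proof}
For $h>0$ let $u_s=(h^{-\beta}+\beta bs)^{-1/\beta}$. Then
$V_s(h\mathsf 1_{B(0,r)})\le u_s$, so \eqref{FK} gives
$V_s(h\mathsf 1_{B(0,r)})\ge u_sS_s\mathsf 1_{B(0,r)}$. Since $\beta\le1$, we
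have $\int_0^\tau u_s\,ds\to\infty$ as $h\uparrow\infty$. By continuity in $h$,
we can choose $h_r$ so that $V_s:=V_sf_r$ satisfies
\begin{equation}\label{normal}
 \int_0^\tau ds\int dz\,V_s(z)=1.
\end{equation}

Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, supported in $B(0,1/2)$ and equal
to one on $B(0,1/4)$. For $|y|\ge2r$ put $\chi(z)=\chi_0((z-y)/|y|)$ and
$q_\sigma=p_\sigma(y-\cdot)$. Note that $\chi f_r=0$. Testing \eqref{pde}
against $\chi q_{s-u}$ gives, for $s\le\tau$,
\begin{equation}\label{commut}
 V_s(y)=\int_0^s\la V_u,\Gamma_{s-u}\ra\,du
 -b\int_0^s\la V_u^{1+\beta},\chi q_{s-u}\ra\,du,
\end{equation}
where
\[
 \Gamma_\sigma:=\Delta_\alpha(\chi q_\sigma)-\chi\Delta_\alpha q_\sigma
 =(1-\chi)\partial_\sigma q_\sigma-\Delta_\alpha\bigl((1-\chi)q_\sigma\bigr).
\]
By \eqref{kernel}, uniformly in $\sigma$, the function $(1-\chi)q_\sigma$ is
bounded by $C|y|^{-d}$ and its second derivatives by $C|y|^{-d-2}$. Also
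$|(1-\chi)\partial_\sigma q_\sigma|\le C|y|^{-d-\alpha}$. Hence
$|\Gamma_\sigma|\le Cj(y)$, and \eqref{normal} and \eqref{commut} yield
\begin{equation}\label{tail}
 V_s(y)\le Cj(y),\qquad s\le\tau,\ |y|\ge2r.
\end{equation}
For $|y|<2r$ we have $V_\tau(y)\le v_\tau=Cr^{-d-\alpha}\le Cj(y)$. This proves
the first claim.

Now fix $y\neq0$ and let $r\downarrow0$. By \eqref{tail}, the probability
measure $V_u(z)\,du\,dz$ in \eqref{normal} gives mass at most
$C\tau\rho^{-\alpha}$ to $\{|z|>\rho\}$, for $\rho\ge2r$. So it concentrates at
$(0,0)$. For $z$ near the origin,
\[
 \Gamma_\sigma(z)=\int\chi(w)q_\sigma(w)j(w-z)\,dw\longrightarrow j(y)
 \qquad\text{as }(\sigma,z)\to(0,0).
\]
Thus the first integral in \eqref{commut}, with $s=\tau$, tends to $j(y)$. The
second is $O(\tau)$ by \eqref{tail}.
\end{proof}

\begin{proposition}[The potential is locally observable]\label{P.obs}
If $U$ is open and $x\in U$, then $\Lambda_t(x)$ is almost surely equal to a
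Borel function of $X_t|_U$.
\end{proposition}

\begin{proof}
We may take $x=0$. Put $g_r=V_\tau f_r$ and fix $\varepsilon\in(0,t)$. Under any
initial state, $X_\varepsilon(\{0\})=0$ almost surely. Hence
$\la X_\varepsilon,g_r\ra\to\la X_\varepsilon,j\ra$ almost surely, by dominated
convergence if the limit is finite and by Fatou's lemma otherwise. Therefore
$V_\varepsilon g_r\to V_\varepsilon j$ pointwise.

By \eqref{mild} and the bound $V_sf\le v_s$, the maps $s\mapsto V_sf(y)$ are
equicontinuous on $[\varepsilon/2,\varepsilon]$, uniformly in $f$ and $y$. So
$V_\varepsilon f_r=V_{\varepsilon-\tau}g_r$ also tends to $V_\varepsilon j$,
boundedly. By the Markov property,
\[
 \EE\bigl[e^{-\la X_t,f_r\ra}\bigm|\F_{t-\varepsilon}\bigr]\longrightarrow
 \EE\bigl[e^{-\Lambda_t(0)}\bigm|\F_{t-\varepsilon}\bigr]\qquad\text{a.s.}
\]
The union of the spaces $L^2(\F_{t-\varepsilon})$ is dense in $L^2(\F_t)$. Thus
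$e^{-\la X_t,f_r\ra}$ converges weakly in $L^2$ to $e^{-\Lambda_t(0)}$. For small
$r$ these variables belong to the closed subspace of functions of $X_t|_U$, and
so does their weak limit.
\end{proof}

This information is useful only where the potential is finite. To locate such
points we use a barrier. For very singular solutions of \eqref{pde}, a similar
bound with an additional logarithm is given in \cite{CVW16}. The inequality for
the weight $q$ below is of a standard type; compare \cite{BV14}.

\begin{lemma}[Probability of finite potential]\label{L.barrier}
If $\lambda<1$, then for all $\nu$, $s$ and $x$,
\begin{equation}\label{finite}
 \PP_\nu\bigl(\Lambda_s(x)<\infty\bigr)\ge\exp\{-Cs^{-\lambda}S_s\nu(x)\}.
\end{equation}
If $\lambda\le0$, this probability equals one.
\end{lemma}

\begin{proof}
Take $x=0$. The probability equals $e^{-\la\nu,\Psi_s\ra}$, where
$\Psi_s:=\lim_{a\downarrow0}V_s(aj)$. Choose an even integer
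$m\ge(d+\alpha)\beta$ and put
\[
 q(z)=(1+|z|^m)^{-(d+\alpha)/m},\qquad \zeta(z)=\frac{|z|^m}{1+|z|^m}.
\]
Then $1-\zeta\le q^\beta$ and $-z\cdot\nabla q=(d+\alpha)\zeta q$. Moreover
$\Delta_\alpha q\le C_0q$. Indeed, jumps of size at most one are controlled by
$|\nabla^2q|\le Cq$, and larger jumps by $q*q\le Cq$, which holds because
$q\asymp p_1\asymp p_2$.

Let $\gamma_0=\alpha/((d+\alpha)\beta)<1$, $K=C_0/(1-\lambda)$ and
$M^\beta=1+\beta(1-\lambda)$. For $\eta>0$ define
\[
 R_s^\alpha=\eta s^{\gamma_0}+Ks,\qquad w_s(y)=Mv_s\,q(y/R_s).
\]
Write $h=Ks/R_s^\alpha\le1$, and evaluate $q$ and $\zeta$ at $y/R_s$. Direct
computation gives
\[
 \frac{s\,\partial_sw}{w}=-\frac{1-\zeta}{\beta}+(1-\lambda)\zeta h,\qquad
 \frac{s\,\Delta_\alpha w}{w}\le(1-\lambda)h,\qquad
 sbw^\beta=\frac{M^\beta q^\beta}{\beta}.
\]
It follows that $\partial_sw\ge\Delta_\alpha w-bw^{1+\beta}$. As
$\varepsilon\downarrow0$ we have $R_\varepsilon\to0$, while
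$v_\varepsilon R_\varepsilon^{d+\alpha}\ge c\eta^{(d+\alpha)/\alpha}$. So there
is $a=a(\eta)>0$ such that, for each $n$, we have $n\wedge aj\le w_\varepsilon$
for all small $\varepsilon$. By the comparison principle,
$V_s(n\wedge aj)\le w_{s+\varepsilon}$. Let $\varepsilon\downarrow0$, then
$n\uparrow\infty$, and then $\eta\downarrow0$. We obtain
\[
 \Psi_s\le Mv_s\,q\bigl(\cdot/(Ks)^{1/\alpha}\bigr)\le Cs^{-\lambda}p_s,
\]
which is \eqref{finite}.

By scaling, $\Psi_s(y)=s^{-1/\beta}\Psi_1(s^{-1/\alpha}y)$, so
$\int\Psi_s=s^{-\lambda}\int\Psi_1<\infty$. By the Markov property,
$\Psi_{s+u}=V_u\Psi_s$. In view of \eqref{mild}, $\int\Psi_s$ is therefore
strictly decreasing in $s$ unless $\Psi\equiv0$. For $\lambda\le0$ this forces
$\Psi\equiv0$.
\end{proof}

\begin{proposition}[Zeros are the points of finite potential]\label{P.zero}
For each $x$, almost surely, $X_t(x)=0$ if and only if $\Lambda_t(x)<\infty$.
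\end{proposition}

\begin{proof}
Since $p_\varepsilon\le C\varepsilon j$, a finite potential implies $X_t(x)=0$.
The converse follows from Lemma \ref{L.barrier} if $\lambda\le0$ and from
\eqref{hughes} if $\lambda\ge1$. Let $0<\lambda<1$ and put
\begin{equation}\label{Ms}
 M_s(x):=s^{-\lambda}S_sX_{t-s}(x).
\end{equation}
Use \eqref{step1} with $k=0$, $\sigma'=\varepsilon=0$ and a fixed small
$\delta$, as well as \eqref{finite}. For small $s$ these give
\[
 \PP\bigl(X_t(x)=0\bigm|\F_{t-s}\bigr)\le e^{-cM_s(x)},\qquad
 \PP\bigl(\Lambda_t(x)<\infty\bigm|\F_{t-s}\bigr)\ge e^{-CM_s(x)}.
\]
Let $s\downarrow0$ along a sequence. On $\{X_t(x)=0\}$ the first probability
tends to one, by L\'evy's zero-one law. Hence $M_s(x)\to0$, and the second
probability tends to one as well. By L\'evy's law again, $\Lambda_t(x)<\infty$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T}\textup{(a)}]
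Let $X'$ be a copy of $X_t$ which is conditionally independent of $X_t$ given
$X_t|_U$ and has the same conditional law. Let $\Lambda'$ be its potential. The
finite signed measure $u=X_t-X'$ vanishes on $U$. By Propositions \ref{P.obs}
and \ref{P.zero} and Fubini's theorem, almost surely
\[
 \Lambda_t(x)=\Lambda'(x)<\infty\qquad\text{for almost every }x\in Z\cap U.
\]
In $U$ the distribution $\Delta_\alpha u$ equals the real analytic function
$j*u$. If $|Z\cap U|>0$, this function vanishes on a set of positive measure,
hence on some ball in $U$. Finite measures belong to $H^{-r}$ for $r>d/2$, so
\eqref{riesz} gives $u=0$.

The event $\{|Z\cap U|>0\}$ depends only on $X_t|_U$. On it, the conditional law
of $X_t$ given $X_t|_U$ is thus a point mass, which defines $\Phi$. Finally, by
Remark \ref{R.point} and Proposition \ref{P.zero},
\begin{equation}\label{incl}
 \{\Lambda_t(x)<\infty\}=\{X_t(x)=0\}\subseteq\{|Z\cap U|>0\}
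 \quad\text{a.s.},\qquad x\in U.
\end{equation}
The two statements on probability one follow from this and Lemma
\ref{L.barrier}, since $S_t\mu(x)\to0$ as $|x|\to\infty$.
\end{proof}

Taking $U=B(x,r)$ in \eqref{incl} also proves Corollary \ref{C.germ}(a).

\section{No third case: Proof of Theorem \ref{T}(c)}\label{S.c}

Here $0<\lambda<1$. The two events in part (c) are disjoint. We show in three
steps that $|Z\cap U|=0$ almost surely implies $\essinf_UX_t>0$. For large $n$
put $\sigma_n=2^{-n}$ and $\F^n=\F_{t-\sigma_n}$. With the notation \eqref{Ms},
let
\[
 L_n:=\inf_UM_{\sigma_n},\qquad
 m_n:=\sigma_n^\lambda L_n=\inf_US_{\sigma_n}X_{t-\sigma_n}.
\]

\emph{Step 1: divergence.} By \eqref{finite} and \eqref{incl}, applied to a
countable dense subset of $U$,
\[
 \PP\bigl(|Z\cap U|>0\bigm|\F^n\bigr)\ge e^{-CL_n}.
\]
By L\'evy's zero-one law, $L_n\to\infty$ almost surely on $\{|Z\cap U|=0\}$.

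\emph{Step 2: superlinear growth.} Fix $\delta>0$ with
$\vartheta:=2^\lambda(1-C_1\delta)>1$, and put $a=2^{-\lambda}\delta^{1/\beta}$.
By \eqref{step1},
\[
 \EE\bigl[e^{-aM_{\sigma_{n+1}}(y)}\bigm|\F^n\bigr]
 \le e^{-a\vartheta M_{\sigma_n}(y)}.
\]
By induction, for $y\in U$, $L>0$ and $n>n_0$,
\[
 \EE\bigl[e^{-aM_{\sigma_n}(y)};\ L_{n_0},\dots,L_{n-1}\ge L\bigr]
 \le e^{-a(\vartheta-1)L(n-n_0)}.
\]
Apply Markov's inequality at level $(\vartheta-1)Ln/2$ to each point of a net in
$U$ of mesh $\sigma_n^{1/\alpha}$. There are at most $C2^{nd/\alpha}$ such
points, so for large $L$ the resulting probabilities are summable. By the
Borel--Cantelli lemma and \eqref{harnack}, on $\{\inf_{n\ge n_0}L_n\ge L\}$ we
have $L_n\ge cLn$ eventually, with $c$ independent of $L$. Thus $L_n\to\infty$
almost surely implies $L_n/n\to\infty$.

\emph{Step 3: a positive lower bound.} If $L_n/n\to\infty$, then the right-hand
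sides of \eqref{step2}, with $\sigma=\sigma_n$ and our fixed $\delta$, are
summable. The conditional Borel--Cantelli lemma gives $L_{n+1}\ge\vartheta L_n$
eventually. So $L_n$ grows exponentially, and the same argument applies with
$\delta=n^{-2}$. It gives $m_{n+1}\ge(1-C_1n^{-2})m_n$ eventually. Hence
$\liminf m_n>0$, and \eqref{limitinf} shows that $\essinf_UX_t>0$.

It remains to check that both cases occur. By Lemma \ref{L.equiv} we are free to
choose $\mu$ and $t$. If $\mu$ is Lebesgue measure on a neighborhood of
$\overline U$ and $t$ is small, then $\PP(\essinf_UX_t>0)>0$ by Lemma
\ref{L.persist} and \eqref{limitinf}. If $\mu=\delta_y$ with $|y|$ large, then
$\PP(|Z\cap U|>0)>e^{-v_t}=\PP(X_t=0)$ by \eqref{finite} and \eqref{incl}. \qed

\section{Failure of continuation: Proof of Theorem \ref{T}(b)}\label{S.b}

Throughout this section $\lambda>0$, $d<2\alpha$, and $U$ is an open ball. Its
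open $r$-neighborhood is denoted by $U^r$.

The plan is to insert a large mass at a point $y\notin\overline U$ at time
$t-u$. By Lemma \ref{L.equiv}, this preserves all almost sure properties of the
state at time $t$. We show that, where the density is bounded below on $U$, the
effect on the law of the restriction to $U$ tends to zero in total variation as
$u\downarrow0$. The restriction then cannot impose a bound on the mass near $y$.

\subsection{Generating functions and a background population}

Fix $n\ge1$ and a finite Borel partition $\{U_i\}$ of $U$. For $z=(z_i)$ with
$z_i\in[0,1]$, put $f_z=n\sum_i(1-z_i)\mathsf 1_{U_i}$. Let $\mathcal A$ be the
commutative Banach algebra of power series in $z$ with summable coefficients,
with the $\ell^1$ norm $\|\cdot\|$. Identities in $\mathcal A$ can be checked by
evaluating at each $z$.

For a finite signed measure $Q$ on $\Mf$, let
$\widehat Q(z)=\int e^{-\la\omega,f_z\ra}Q(d\omega)$. This is the generating
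function of the numbers of points in the sets $U_i$ of a Poisson sample with
intensity $n\omega$. Divided by $n$, these numbers converge to the masses
$\omega(U_i)$. Consequently, the image $Q|_U$ of $Q$ under restriction to $U$
satisfies
\begin{equation}\label{TV}
 \|Q|_U\|_{\mathrm{TV}}=\sup_{n,\{U_i\}}\|\widehat Q\|.
\end{equation}
\emph{All constants below are independent of $n$ and of the partition.}

Call $P\in\mathcal A$ \emph{stochastic} if its coefficients are nonnegative and
sum to one. Call $G\in\mathcal A$ a \emph{generator} if $G=c(P-1)$ with $c\ge0$
and $P$ stochastic. Generators form a closed convex cone. For a generator $G$,
the series $e^G$ is stochastic, $\|G\|=2|G(0)|$, and
\begin{equation}\label{expG}
 \|(e^G-1)\Phi\|=\Bigl\|\int_0^1e^{xG}G\Phi\,dx\Bigr\|\le\|G\Phi\|,
 \qquad\Phi\in\mathcal A.
\end{equation}

\begin{lemma}[Square root cancellation]\label{L.poisson}
Let $P_x$ be a measurable family of stochastic series and $\Theta$ a finite
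measure. Then, for $g\in L^2(\Theta)$,
\[
 \Bigl\|\int g(x)(P_x-1)\,\Theta(dx)\cdot
 \exp\int(P_x-1)\,\Theta(dx)\Bigr\|\le\|g\|_{L^2(\Theta)}.
\]
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a Poisson process with intensity $\Theta$. By Mecke's formula,
the series in question equals
$\EE[(\sum_ig(x_i)-\int g\,d\Theta)\prod_iP_{x_i}]$. The product has norm one,
and the first factor has second moment $\int g^2\,d\Theta$.
\end{proof}

Put $\gamma=(1+d/\alpha)/(1+\beta)$. Our assumptions allow us to fix $\kappa>0$
such that
\begin{equation}\label{kappa}
 \beta(\gamma+2\kappa)<1,\qquad\gamma+\kappa<3,\qquad
 \frac d{2\alpha}+2\kappa<1.
\end{equation}
For $\beta<1$, write $bv^{1+\beta}=\int_0^\infty(e^{-rv}-1+rv)\pi(dr)$ with
$\pi(dr)=\varrho r^{-2-\beta}dr$. Let $r_\sigma=\sigma^{\gamma+2\kappa}$ and
define
\begin{equation}\label{phi}
 \phi_\sigma(v):=\begin{cases}
 \displaystyle\int_{r_\sigma}^\infty(1-e^{-rv})\,\pi(dr),&\beta<1,\\[2mm]
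 \sigma^{\kappa-1}v,&\beta=1,\end{cases}
 \qquad k(\sigma):=\phi_\sigma'(0).
\end{equation}
By \eqref{kappa}, the assumptions of Section \ref{SS.lower} hold. For $\beta<1$,
the mechanism \eqref{mech} is obtained by deleting the jumps larger than
$r_\sigma$ and keeping their compensator. For $\beta=1$, mass is deleted at rate
$k(\sigma)$. The descendants of the deleted mass will serve as a background
population.

As functions of $z$, define
\[
 N_\sigma(y):=-V_\sigma f_z(y),\qquad
 R_\sigma(y):=-b\bigl(V_\sigma f_z(y)\bigr)^\beta,\qquad
 J_\sigma(y):=-\phi_\sigma\bigl(V_\sigma f_z(y)\bigr).
\]
The first is a generator, since
$N_\sigma(y)=\widehat{\mathcal L}_\sigma(y)-v_\sigma$. The other two are positive
multiples of $N_\sigma(y)$ or positive mixtures of the series
$e^{rN_\sigma(y)}-1$. So they are generators too, and
\begin{equation}\label{crude}
 \|N_\sigma(y)\|\le2(v_\sigma\wedge n),\qquad
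 \|R_\sigma(y)\|\le2b(v_\sigma\wedge n)^\beta\le\frac{2}{\beta\sigma},\qquad
 \|J_\sigma(y)\|\le2k(\sigma)(v_\sigma\wedge n).
\end{equation}
Equation \eqref{pde} becomes
\begin{equation}\label{Neq}
 \partial_\sigma N_\sigma=\Delta_\alpha N_\sigma+R_\sigma N_\sigma,\qquad
 N_0(y)=0\quad\text{for }y\notin U.
\end{equation}

Fix $\ell\in(0,1]$, put $B=U^{2\ell}$, and let $s\in(0,1]$. For $\theta>0$ define
the seminorm
\[
 \|\Phi\|_\theta:=\Bigl\|\Phi\cdot
 \exp\Bigl\{\theta\int_0^sd\sigma\int_Bdy\,J_\sigma(y)\Bigr\}\Bigr\|.
\]
It measures a perturbation $\Phi$ in the presence of a background of strength
$\theta$ on $B$. It is nonincreasing in $\theta$, and
\begin{equation}\label{submult}
 \|\Phi\Phi'\|_\theta\le\|\Phi\|\,\|\Phi'\|_\theta,\qquad
 \|\Phi\Phi'\|_{\theta+\theta'}\le\|\Phi\|_\theta\|\Phi'\|_{\theta'}.
\end{equation}

\begin{proposition}[Distant mass is invisible]\label{P.far}
For all sufficiently small $s$, all $\theta\in(0,1]$ and all
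$y\notin\overline U$,
\[
 \lim_{u\downarrow0}\ \sup_{n,\{U_i\}}\|N_u(y)\|_\theta=0.
\]
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{T}\textup{(b)}]
Let $G(X_t|_U)\in[0,\infty]$ be the supremum of the support of the conditional
law of $X_t(W)$ given $X_t|_U$. We must show that it is infinite on
$\{\essinf_UX_t>0\}$. The inequality
\begin{equation}\label{Gbound}
 \omega(W)\le G(\omega|_U)
\end{equation}
holds almost surely under the law of $X_t$, hence under all the laws in Lemma
\ref{L.equiv}.

\emph{Step 1: extracting the background.} Fix $c_0>0$ and a small $s_0$, and let
$\nu$ satisfy $S_{s_0}\nu\ge c_0$ on $U$. Take $2\ell=s_0^{1/\alpha}$. By
\eqref{harnack}, $S_{s_0}\nu\ge c_0/C$ on $B$. Let $Y$ have the mechanism given
by \eqref{mech} and \eqref{phi}, with $Y^{s_0}=\nu$. Let $A$, $\theta$ and
$\epsilon(s_0)$ be as in Lemma \ref{L.persist}.

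Given $Y$, let $I$ be an infinitely divisible random measure with Laplace
functional
\[
 f\mapsto\exp\Bigl\{-\int_0^{s_0}\la Y^\sigma,\phi_\sigma(V_\sigma f)\ra\,
 d\sigma\Bigr\}.
\]
For $\beta<1$ it is the sum of independent superprocesses started from
$r\delta_x$ and run for time $\sigma$, over Poisson points with intensity
$\mathsf 1_{\{r>r_\sigma\}}d\sigma\,Y^\sigma(dx)\pi(dr)$. For $\beta=1$ it is a
Poisson sum of clusters with intensity
$k(\sigma)d\sigma\,Y^\sigma(dx)\mathcal L_\sigma(x,\cdot)$. The log-Laplace
function $w$ of $\omega:=Y^0+I$ solves
\[
 \partial_\sigma w=\Delta_\alpha w-bw^{1+\beta}-\phi_\sigma(w)
 +\phi_\sigma(V_\sigma f),\qquad w_0=f.
\]
By uniqueness, $w_\sigma=V_\sigma f$. So $\omega$ has the law
$\PP_\nu(X_{s_0}\in\cdot)$.

Put $Q=\PP(A\cap\{\omega\in\cdot\})$. For $s\le s_0$ we can write
\[
 \widehat Q=\EE\Bigl[\mathsf 1_A\,P\exp\Bigl\{\int_0^sd\sigma\int_Bdx\,
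 \bigl(\theta\wedge Y^\sigma(x)\bigr)J_\sigma(x)\Bigr\}\Bigr]
\]
with a random stochastic series $P$. By \eqref{expG} and \eqref{crude},
replacing $\theta\wedge Y^\sigma(x)$ by $\theta$ changes the exponential in norm
by at most
\[
 D(s):=2\wedge\int_0^s2k(\sigma)v_\sigma
 \bigl|\{x\in B:Y^\sigma(x)<\theta\}\bigr|\,d\sigma .
\]
By \eqref{deficit}, $\EE[\mathsf 1_AD(s)]\to0$ as $s\downarrow0$.

\emph{Step 2: inserting mass.} Fix $y\in W\setminus\overline U$ and $a>0$. Let
$X'$ be an independent superprocess started from $a\delta_y$, and put
$\omega_u=\omega+X'_u$. By Step 1 and \eqref{expG},
\[
 \bigl\|\widehat Q\,(e^{aN_u(y)}-1)\bigr\|
 \le a\|N_u(y)\|_\theta+2\EE[\mathsf 1_AD(s)].
\]
Let $u\downarrow0$ and then $s\downarrow0$. Proposition \ref{P.far} and
\eqref{TV} show that, on $A$, the law of $\omega_u|_U$ converges in total
variation to that of $\omega|_U$. Also $\omega_u|_U\to\omega|_U$ in probability,
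because $\EE X'_u(U)\to0$.

These two facts imply that $G(\omega_u|_U)\to G(\omega|_U)$ in probability on
$A$. Indeed, by Lusin's theorem $G$ is continuous on a compact set carrying
almost all of $Q|_U$. By the convergence in total variation, for small $u$ this
set also carries almost all of the law of $\omega_u|_U$ on $A$.

For $u<s_0$, the law of $\omega_u$ is a mixture of laws
$\PP_{\nu'+a\delta_y}(X_u\in\cdot)$. So \eqref{Gbound} gives
$X'_u(W)\le G(\omega_u|_U)$. Since $X'_u(W)\to a$ in probability and $a$ is
arbitrary, $G(\omega|_U)=\infty$ on $A$. We have proved that
\begin{equation}\label{local}
 \inf_US_{s_0}\nu\ge c_0\quad\Longrightarrow\quad
 \PP_\nu\bigl(G(X_{s_0}|_U)<\infty\bigr)\le\epsilon(s_0).
\end{equation}

\emph{Step 3: conclusion.} Let $E=\{\essinf_UX_t\ge c_1\}$ with $c_1>0$. Since
$U$ is a ball, on $E$ we have $S_{s_0}X_t\ge c_1/C$ throughout $U$, for small
$s_0$. On the event $\{\inf_US_{s_0}X_{t-s_0}<c_0\}$, choose an
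$\F_{t-s_0}$-measurable point $x\in U$ with $S_{s_0}X_{t-s_0}(x)<c_0$. By
\eqref{harnack},
\[
 \EE\bigl[S_{s_0}X_t(x)\bigm|\F_{t-s_0}\bigr]=S_{2s_0}X_{t-s_0}(x)\le Cc_0.
\]
Markov's inequality, the Markov property and \eqref{local} now give
\[
 \PP\bigl(E\cap\{G(X_t|_U)<\infty\}\bigr)\le Cc_0/c_1+\epsilon(s_0).
\]
Let $s_0\downarrow0$, then $c_0\downarrow0$, and finally $c_1\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.germ}\textup{(b)}]
By Fatou's lemma, $S_sX_{t-s}(x)\ge\EE[X_t(x)\mid\F_{t-s}]$. The right-hand side
tends to $X_t(x)$ as $s\downarrow0$. Apply \eqref{harnack}, Lemma
\ref{L.persist} with $k=0$, and \eqref{limitinf} to the balls
$B(x,s^{1/\alpha})$. They show that, almost surely on $\{X_t(x)>0\}$, the density
is essentially bounded below near $x$. So Theorem \ref{T}(b) applies to all small
balls around $x$ with rational radii. Any $\mathcal G_x$-measurable upper bound
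for $X_t(W)$ is a function of the restriction to each such ball, and is
therefore infinite on this event.
\end{proof}

\subsection{Smoothing by the background}

We now prepare for the proof of Proposition \ref{P.far}. Constants $C$ may
depend on $U$ and $\ell$, but not on $\theta$ or $s$. Constants $C_s$ may also
depend on $s$. The exponents $K$ depend only on $\alpha,\beta,d$ and $\kappa$.
Always $\theta\in(0,1]$. Put
\[
 F(\theta,\delta):=\sup\bigl\{\|N_\sigma(y)\|_\theta:
 0\le\sigma\le s,\ y\notin U^\delta\bigr\},\qquad F(\theta):=F(\theta,\ell).
\]
At this point we know only that $F\le2n$. We shall bound the behavior near $U$
in terms of $F$, and then bound $F$ in terms of the behavior near $U$.

The first lemma improves the crude bound $\sigma^{-1/\beta}$ in \eqref{crude}.
For $\beta<1$ it uses integration by parts in the size of one jump, a device
that goes back to Bismut \cite{B83}.

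\begin{lemma}[Pointwise smoothing]\label{L.point}
There is $K$ such that, for $\sigma\le s$ and all $y\in\R^d$,
\[
 \|N_\sigma(y)\|_{2\theta}\le A_\sigma+F(\theta),\qquad
 A_\sigma:=C\theta^{-K}\sigma^{-\gamma-\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{crude} we may assume that $\sigma$ is small. Define $\eta$ by
$\eta(2+d+d/\alpha)=\kappa/2$. Put $\varepsilon=\sigma^\eta$, fix an integer
$i_0\ge1/(\beta\eta)$, and let $\theta_i=\theta(1+i/i_0)$. For $0\le i\le i_0$,
set
\[
 a_i:=\sup\bigl\{\|N_u(y)\|_{\theta_i}:y\in\R^d,\
 \sigma-(i_0-i)\varepsilon\sigma\le u\le\sigma\bigr\}.
\]
All times involved are at least $\sigma/2$, so $a_0\le2v_{\sigma/2}$.

Let $u$ be in the range for $a_{i+1}$ and let $x\in U^\ell$. Consider the cell
\[
 \mathcal Q=[u-\varepsilon^2\sigma,u]\times
 B\bigl(x,\varepsilon(\varepsilon\sigma)^{1/\alpha}\bigr)\subseteq(0,s]\times B,
 \qquad|\mathcal Q|=c\,\sigma^{1+d/\alpha+\kappa/2}.
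\]
For $(u',y)\in\mathcal Q$, write $N_u(x)$ and $N_{u'}(y)$ by Duhamel's formula
for \eqref{Neq}, starting from time $u-\varepsilon\sigma$. By \eqref{kernel},
the kernels in the two initial terms differ by at most $C\varepsilon$ in $L^1$.
By \eqref{crude} and \eqref{submult}, each of the two integral terms has
seminorm at most $\varepsilon\sigma\cdot C\sigma^{-1}a_i$. Therefore
\begin{equation}\label{osc}
 \|N_u(x)-N_{u'}(y)\|_{\theta_i}\le C\varepsilon a_i,\qquad(u',y)\in\mathcal Q.
\end{equation}
We now use the additional background, of strength $\theta/i_0$, inside
$\mathcal Q$.

Suppose that $\beta<1$, and let $r=\sigma^{\gamma+\kappa}\ge r_\sigma$. Up to a
stochastic factor, the additional background is
\[
 E=\exp\Bigl\{\frac\theta{i_0}\int_{\mathcal Q}du'\,dy\int_r^{2r}
 \bigl(e^{r'N_{u'}(y)}-1\bigr)\pi(dr')\Bigr\}.
\]
This is a compound Poisson series with total intensity
$M=c\theta|\mathcal Q|r^{-1-\beta}\ge c\theta\sigma^{-\kappa/2}$. Single out the
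first Poisson point. Then $E-e^{-M}$ is a mixture, over $(u',y)\in\mathcal Q$ and
with total weight at most one, of stochastic multiples of
\[
 P_{u',y}=\int_r^{2r}h(r')\,e^{r'N_{u'}(y)}\,dr',
\]
where $h$ is the normalized density of $\pi$ on $[r,2r]$. Integration by parts
in $r'$ gives $\|N_{u'}(y)P_{u',y}\|\le C/r$. With \eqref{osc}, we obtain
\[
 \|N_u(x)\|_{\theta_{i+1}}\le C\varepsilon a_i+C/r+2e^{-M}v_{\sigma/2}.
\]
The last term is at most $C\theta^{-K}$ if $K\kappa/2\ge1/\beta$.

Suppose that $\beta=1$. Up to a stochastic factor, the additional background is
now $e^{M\overline N}$. Here $\overline N$ is a weighted average of $N$ over
$\mathcal Q$, and $M\ge c\theta\sigma^{d/\alpha+3\kappa/2}$. We have
$\overline N=c'(P-1)$ with $P$ stochastic and $c'\le v_{\sigma/2}$. Lemma
\ref{L.poisson}, with $\Theta$ of mass $Mc'$ and $g=1/M$, gives
\[
 \|\overline Ne^{M\overline N}\|\le(v_{\sigma/2}/M)^{1/2}
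 \le C\theta^{-1/2}\sigma^{-\gamma-\kappa}.
\]
By \eqref{osc}, $\|N_u(x)-\overline N\|_{\theta_i}\le C\varepsilon a_i$.

Points $x\notin U^\ell$ contribute at most $F(\theta)$. So in both cases
\[
 a_{i+1}\le\max\bigl\{F(\theta),\
 C\varepsilon a_i+C\theta^{-K}\sigma^{-\gamma-\kappa}\bigr\}.
\]
Iterate $i_0$ times. Since $C\varepsilon\le1/2$ and $\varepsilon^{i_0}a_0\le C$,
the lemma follows.
\end{proof}

The next lemma gives a bound for smooth spatial averages which is integrable in
$\sigma$. This is where the condition $d<2\alpha$ is used.

\begin{lemma}[Smoothing of spatial averages]\label{L.average}
There are $K$, $L\ge1$ and $\kappa_1>0$, independent of $s$, such that for
$\sigma\le s$ and $\rho\in C_c^\infty(B)$,
\[
 \|\la\rho,N_\sigma\ra\|_{L\theta}\le\|\rho\|_{C^4}H(\sigma),\qquad
 H(\sigma):=C_s\theta^{-K}\sigma^{-1+\kappa_1}
 +CF(\theta)\Bigl(1+\log\frac s\sigma\Bigr).
\]
\end{lemma}

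\begin{proof}
We first bound the nonlinear term in \eqref{Neq}. We claim that
\begin{equation}\label{nonlin}
 \Bigl\|\int_\sigma^s\la\rho,R_uN_u\ra\,du\Bigr\|_{L\theta}
 \le\|\rho\|_\infty H(\sigma).
\end{equation}
Write $F=F(\theta)$. By \eqref{crude} and Lemma \ref{L.point},
\begin{equation}\label{linear}
 \|R_uN_u\|_{2\theta}\le C(A_u+F)/u.
\end{equation}

If $\beta=1$, then $R_uN_u=bN_u^2$, and so also
$\|R_uN_u\|_{4\theta}\le b(A_u+F)^2$. Use this bound when $F\le A_u$, and
\eqref{linear} otherwise. We get $\|R_uN_u\|_{4\theta}\le CA_u^2+CF/u$. Since
$2(\gamma+\kappa)<2$ by \eqref{kappa}, the claim follows.

If $\beta<1$, we imitate the small jumps by a signed combination of jumps that
are present in the background. Fix an integer $m\ge2$ with
$m\kappa\ge(1+\beta)(\gamma+2\kappa)$. Let $g=1$ on $(2,\infty)$. On $[1,2]$, let
$g$ be a polynomial such that the linear functional
\begin{align*}
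 \mathcal T(e):={}&\int_0^2\bigl(e(x)-e(0)-xe'(0)\bigr)x^{-2-\beta}dx
 -e'(0)\int_2^\infty x^{-1-\beta}dx\\
 &-\int_1^2\bigl(e(x)-e(0)\bigr)g(x)x^{-2-\beta}dx
\end{align*}
vanishes on all polynomials of degree less than $m$. This prescribes $m-1$
moments of $g$, so such a polynomial exists. Since
$R_uN_u=\int(e^{rN_u}-1-rN_u)\pi(dr)$, the substitution $r=r_ux$ gives
\begin{equation}\label{split}
 R_uN_u=\int_{r_u}^\infty(e^{rN_u}-1)\,g(r/r_u)\,\pi(dr)+E_u,\qquad
 E_u:=\varrho r_u^{-1-\beta}\,\mathcal T\bigl(x\mapsto e^{xr_uN_u}\bigr).
\end{equation}
Taylor's formula, \eqref{submult} and Lemma \ref{L.point} imply
\[
 \|E_u\|_{2m\theta}\le Cr_u^{m-1-\beta}\|N_u^m\|_{2m\theta}
 \le Cr_u^{m-1-\beta}(A_u+F)^m.
\]
On the other hand, \eqref{split}, \eqref{linear}, \eqref{expG} and
$k(u)\le C/u$ imply $\|E_u\|_{2\theta}\le C(A_u+F)/u$. Again distinguish the
cases $F\le A_u$ and $F>A_u$. Since $r_uA_u=C\theta^{-K}u^\kappa$, the choice of
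$m$ gives
\[
 \|E_u\|_{2m\theta}\le C\theta^{-Km}+CF/u.
\]
To the first term of \eqref{split}, integrated against $\rho(y)\,dy\,du$, we
apply Lemma \ref{L.poisson}. We take $\Theta=\theta\,du\,dy\,\pi(dr)$ on
$\{\sigma\le u\le s,\ y\in B,\ r\ge r_u\}$, whose exponential is a factor of the
background. The seminorm of this contribution is at most
\[
 C\theta^{-1/2}\|\rho\|_\infty\Bigl(\int_\sigma^sr_u^{-1-\beta}du\Bigr)^{1/2}
 \le C\theta^{-1/2}\|\rho\|_\infty\,\sigma^{-d/(2\alpha)-2\kappa}.
\]
By \eqref{kappa}, this proves \eqref{nonlin}, with $L=2m$ and a larger $K$.

Now \eqref{Neq} gives
\[
 \la\rho,N_\sigma\ra=\la\rho,N_s\ra-\int_\sigma^s\la\Delta_\alpha\rho,N_u\ra\,du
 -\int_\sigma^s\la\rho,R_uN_u\ra\,du.
\]
The first term has norm at most $C_s\|\rho\|_\infty$. Fix
$\chi\in C_c^\infty(B)$ with $\chi=1$ on $U^\ell$. We have
\[
 \|\la(1-\chi)\Delta_\alpha\rho,N_u\ra\|_{L\theta}\le C\|\rho\|_{C^2}F,\qquad
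 \|\chi\Delta_\alpha\rho\|_{C^i}\le C\|\rho\|_{C^{i+2}}.
\]
Let $h_i(\sigma)$ be the supremum of $\|\la\rho,N_\sigma\ra\|_{L\theta}$ over
$\rho\in C_c^\infty(B)$ with $\|\rho\|_{C^i}\le1$. We have shown that
\[
 h_{i+2}(\sigma)\le C\int_\sigma^sh_i(u)\,du+CH(\sigma),\qquad i=0,2.
\]
By Lemma \ref{L.point} and \eqref{kappa},
$h_0(\sigma)\le C\theta^{-K}\sigma^{-3+\kappa_1}+CF$ if $\kappa_1$ is small. Two
integrations give $h_4\le CH$, and we enlarge the constants in $H$.
\end{proof}

\subsection{Proof of Proposition \ref{P.far}}

Let $\delta\in(0,\ell]$, $y\notin U^\delta$ and $\sigma\le s$. Let $T$ be the
entrance time of the stable motion $\xi$ into $U^{\delta/2}$. Since $N_0$
vanishes outside $U$, formula \eqref{FK} gives
\[
 N_\sigma(y)=\Pi_y\bigl[P_T\,N_{\sigma-T}(\xi_T);\ T\le\sigma\bigr],\qquad
 P_u:=\exp\int_0^uR_{\sigma-u'}(\xi_{u'})\,du'.
\]
The series $P_u$ is stochastic, so multiplication by it does not increase any
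seminorm.

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to one on $U^{\delta/4}$ and
supported in $U^{\delta/3}$, whose $i$th derivatives are at most $C\delta^{-i}$.
Split the expectation with the weights $1-\chi(\xi_T)$ and $\chi(\xi_T)$. We have
\[
 \Pi_y(T\le\sigma)\le\Pi_0\Bigl(\sup_{u\le\sigma}|\xi_u|\ge\delta/2\Bigr)
 \le C\sigma\delta^{-\alpha}.
\]
So the first part has seminorm at most
$C\sigma\delta^{-\alpha}F(L\theta,\delta/4)$. In the second part, $\xi$ enters
the support of $\chi$ by a jump of length at least $\delta/6$. By the
compensation formula for the jumps of $\xi$, this part equals
\[
 \Pi_y\int_0^{\sigma\wedge T}P_u\,
 \bigl\la\chi\,j(\xi_u-\cdot),N_{\sigma-u}\bigr\ra\,du .
\]
For $u<T$, the function $\chi\,j(\xi_u-\cdot)$ belongs to $C_c^\infty(B)$ and has
$C^4$ norm at most $C\delta^{-d-\alpha-4}$. Put
$K_1=\max\{d+\alpha+4,\alpha/\beta\}$. Lemma \ref{L.average} yields
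\begin{equation}\label{far}
 \|N_\sigma(y)\|_{L\theta}\le C\delta^{-K_1}\int_0^\sigma H(u)\,du
 +C_2\sigma\delta^{-\alpha}F(L\theta,\delta/4).
\end{equation}

We iterate this inequality twice, first in $\delta$ and then in $\theta$. If
$C_2\sigma\delta^{-\alpha}\le4^{-K_1}/2$, we use \eqref{far}. Otherwise
\eqref{crude} gives $\|N_\sigma(y)\|\le C\delta^{-\alpha/\beta}$. Hence
\[
 F(L\theta,\delta)\le C\delta^{-K_1}\Bigl(1+\int_0^sH\Bigr)
 +\tfrac12\,4^{-K_1}F(L\theta,\delta/4).
\]
Because $F\le2n$, the remainder tends to zero under iteration. Since
$\int_0^sH\le C_s\theta^{-K}+CsF(\theta)$, we obtain
\begin{equation}\label{Fdelta}
 F(L\theta,\delta)\le C\delta^{-K_1}\bigl(C_s\theta^{-K}+sF(\theta)\bigr),
 \qquad\delta\le\ell.
\end{equation}
For $\delta=\ell$ this reads
\[
 F(L\theta)\le C_s\theta^{-K}+C_3\,sF(\theta),\qquad\theta\in(0,1],
\]
where $C_3$ does not depend on $s$. Take $s$ so small that $C_3s\le L^{-K}/2$.
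Apply the inequality to $\theta/L,\theta/L^2,\dots$, and use $F\le2n$ once more.
This gives $F(\theta)\le C_s\theta^{-K}$, a bound which no longer depends on $n$.

Consequently $H$ is bounded by an integrable function which does not depend on
$n$ or the partition. By \eqref{Fdelta}, $F(L\theta,\delta/4)$ is bounded
uniformly as well. So the right-hand side of \eqref{far} tends to zero uniformly
as $\sigma\downarrow0$. Since $\theta$ and $\delta$ can be taken arbitrarily
small, Proposition \ref{P.far} follows. This completes the proof of Theorem
\ref{T}. \qed

\end{document}
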